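# A short proof that admissible metrics on an edifice are bi-Lipschitz equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate, Martin and Röhrle attached a vector edifice to every connected linear algebraic group. They proved that its admissible metrics are bi-Lipschitz equivalent and, with real coefficients, complete. They also proved that strongly type-preserving linear maps are Lipschitz. We give a short direct proof. Its main step is that any two points are joined by two segments, each lying in an apartment, whose total length is at most a constant times the distance between the points. We also remove the type-preserving hypothesis and prove their conjecture that homomorphisms induce maps with closed image over every field.

## 1. Introduction

A *$k$-group* is a smooth connected affine algebraic group over an arbitrary field $k$. Fix $\mathbb K=\mathbb Q$ or $\mathbb R$. The vector edifice $V_G=V_G(\mathbb K)$ of a $k$-group $G$ is a union of finite-dimensional $\mathbb K$-vector spaces, called apartments. An admissible metric on $V_G$ is obtained by embedding $G$ in a reductive group and restricting a metric of the vector building of that group. Full definitions are in Section 2.

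We prove the main theorem of [BMR].

**Theorem A** (Bate–Martin–Röhrle). *Let $G$ be a $k$-group and $H$ a $k'$-group, and give $V_G$ and $V_H$ admissible metrics.*

1. *Every strongly type-preserving linear map $V_G\to V_H$ is Lipschitz. In particular, if $k=k'$, every homomorphism $f\colon G\to H$ induces a Lipschitz map $\kappa_f\colon V_G\to V_H$.*
2. *Any two admissible metrics on $V_G$ are bi-Lipschitz equivalent.*
3. *If $\mathbb K=\mathbb R$, then $V_G$ is complete.*

These are Proposition 6.21, Corollary 6.23 and Proposition 6.8 of [BMR]. All numbering refers to the arXiv version.

**Previous work.** For reductive $G$, the space $V_G$ and its metrics are classical; see [CLT] and [Co]. In that case any two points share an apartment, so (1) and (2) reduce to linear algebra. For general $G$, two points need not share an apartment, and this is the difficulty.

The only earlier proof of (1) and (2) that I know is the one in [BMR]. It is an induction on $\dim G$, with four ingredients:

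- an extension of linear maps from $\mathbb Q$ to $\mathbb R$ (Lemmas 6.17 and 6.18);
- product metrics and a bi-Lipschitz splitting of central tori (§6.1);
- a local reduction to Levi subgroups (Lemma 6.15);
- an argument by contradiction using rescaling and compactness.

**What is new.** We replace that induction by the following statement about a single metric.

**Theorem B.** *For every admissible metric $d$ on $V_G$ there is a constant $C$ with the following property. If $A,A'$ are apartments, $x\in A$ and $y\in A'$, then some $z\in A\cap A'$ satisfies*
$$d(x,z)+d(z,y)\le C\,d(x,y).$$

We find $z$ by projecting $x$ onto at most $\dim A$ walls in succession. The argument is the same over $\mathbb Q$ and $\mathbb R$. Parts (1) and (2) of Theorem A then follow from the triangle inequality. No quotient groups, Levi subgroups, field extensions or compactness arguments are involved.

We also obtain two additions to the results of [BMR].

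**Theorem C.**

1. *Every linear map between vector edifices is Lipschitz for admissible metrics.*
2. *For every homomorphism $f\colon G\to H$ of $k$-groups, $\kappa_f(V_G)$ is closed in $V_H$.*

Part (2) is proved in [BMR] when $f$ has finite kernel or $k$ is perfect. The general case is conjectured there in Remark 6.31.

**Credit.** Lemma 3 below is a quantitative form of the familiar fact that a small ball in a building lies in the star of its centre; compare [BMR, Lemma 6.15(i)]. Points sharing an apartment with each of $x$ and $y$ are constructed in [BMR, Remark 4.21], without a distance bound. The bound in Theorem B is in the spirit of Hoffman's error bound for linear inequalities [Ho]. The proof of completeness is a variant of the one in [BMR], which follows [AB, Proposition 12.10].

No result of [BMR] is assumed. Section 2 gives the definitions and reproves the elementary properties of edifices that we need. Section 3 proves Theorems A and B, and Section 4 proves Theorem C.

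## 2. Definitions and elementary properties

We use the following standard facts about a $k$-group $G$.

- **(F1)** The maximal split tori of $G$ are $G(k)$-conjugate [CGP, Theorem C.2.3]. The centraliser of a torus of $G$ is smooth and connected [CGP, Proposition A.8.10], [Bo, 11.12].
- **(F2)** For a cocharacter $\lambda$, the points $g$ for which $\lim_{a\to0}\lambda(a)g\lambda(a)^{-1}$ exists form a smooth connected closed subgroup $P_\lambda$ [CGP, Lemma 2.1.5, Proposition 2.1.8].
- **(F3)** If $G$ is reductive, then each $P_\lambda$ is parabolic [CGP, Proposition 2.2.9], and any two parabolic $k$-subgroups contain a common maximal split torus of $G$ [Bo, 20.7].

### The groups $P_\lambda$

Let $T$ be a maximal split torus of $G$, with cocharacter group $Y_T$. We regard characters of $T$ as linear forms on $Y_T\otimes\mathbb K$. A function $\varphi\in k[G]$ has *weight* $\chi$ if $\varphi(tgt^{-1})=\chi(t)\varphi(g)$ identically. This grades the algebra $k[G]$.

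For $\lambda\in Y_T\otimes\mathbb K$, let $P_\lambda\subseteq G$ be the closed subscheme cut out by all functions whose weight $\chi$ satisfies $\chi(\lambda)<0$. For a cocharacter this is the group in (F2), because $\varphi(\lambda(a)g\lambda(a)^{-1})=a^{\chi(\lambda)}\varphi(g)$.

Choose homogeneous algebra generators $\varphi_1,\dots,\varphi_m$ of $k[G]$, of weights $\chi_1,\dots,\chi_m$. If the weight of a monomial is negative at $\lambda$, so is the weight of one of its factors. Hence
$$P_\lambda=\{\varphi_j=0\ \text{ for all } j \text{ with } \chi_j(\lambda)<0\}.\tag{2.1}$$
The $\chi_j$ are rational linear forms, so the signs of the numbers $\chi_j(\lambda)$ are also attained by some cocharacter $\lambda'\in Y_T$. Then $P_\lambda=P_{\lambda'}$, which is how $P_\lambda$ is defined in [BMR]. In particular, $P_\lambda$ is a $k$-group containing $T$.

Let $f\colon G\to H$ be a homomorphism taking $T$ into a maximal split torus $S$. Write $f_*\colon Y_T\otimes\mathbb K\to Y_S\otimes\mathbb K$ for the induced linear map. A function of weight $\chi$ pulls back to one of weight $\chi\circ f$. If $f$ is a closed embedding, generators pull back to generators. Therefore
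$$P_\lambda\subseteq f^{-1}(P_{f_*\lambda}),\quad\text{with equality if $f$ is a closed embedding.}\tag{2.2}$$

### The edifice

The group $G(k)$ acts by conjugation on the pairs $(T,\lambda)$ as above, and (2.2) gives $P_{g\lambda}=gP_\lambda g^{-1}$. Thus
$$(T,\lambda)\approx p\cdot(T,\lambda)\qquad(p\in P_\lambda(k))$$
defines a $G(k)$-invariant equivalence relation. The *vector edifice* $V_G$ is the set of classes $[T,\lambda]$.

For $x=[T,\lambda]$, put $P_x=P_\lambda$. This is well defined, $P_x(k)$ fixes $x$, and $P_{gx}=gP_xg^{-1}$. The *apartment* $A_T$ is the image of $Y_T\otimes\mathbb K$ in $V_G$. By (F1), $G(k)$ permutes the apartments transitively. They have a common origin $0$, since $P_0=G$.

**Lemma 1.**

(a) *The map $Y_T\otimes\mathbb K\to A_T$ is bijective, so $A_T$ is a vector space. Each $G(k)$-orbit meets $A_T$ in a finite set.*

(b) *The group $P_z(k)$ is transitive on the apartments containing $z$. If $P_y\subseteq P_z$, then every apartment containing $y$ contains $z$.*

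(c) *If $G$ is reductive, any two points share an apartment.*

*Proof.* (a) Take a faithful representation of $G$, with a basis of $T$-eigenvectors $e_i$ of weights $\omega_i$. Attach to $(T,\lambda)$ the filtration
$$W_s=\operatorname{span}\{e_i:\omega_i(\lambda)\ge s\},\qquad s\in\mathbb R.$$
This construction is independent of the eigenbasis and is $G(k)$-equivariant. The $(i,j)$ matrix entry has weight $\omega_i-\omega_j$, so $P_\lambda(k)$ preserves the filtration. Hence the filtration depends only on $[T,\lambda]$.

For fixed $T$, the filtration determines each $\omega_i(\lambda)=\max\{s:e_i\in W_s\}$. These numbers determine $\lambda$, by faithfulness. Finally, each $\omega_i(\lambda)$ lies in the finite set of jumps of the filtration, and this set is constant along an orbit.

(b), (c) If $z\in A_T$, then $T\subseteq P_z$. By (F1) applied to $P_z$, any other maximal split torus $T'$ of $G$ inside $P_z$ equals $pTp^{-1}$ for some $p\in P_z(k)$. Then $A_{T'}=pA_T$ contains $pz=z$. This proves transitivity, and shows that $z\in A_{T'}$ if and only if $T'\subseteq P_z$. The rest of (b) follows, and so does (c), by (F3). ∎

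A map $\kappa\colon V_G\to V_H$ is *linear* if it maps each apartment linearly into an apartment. Here $H$ may be defined over another field $k'$. A linear map is *strongly type-preserving* if for every $g\in G(k)$ there is $h\in H(k')$ with $\kappa(gx)=h\kappa(x)$ for all $x$.

**Lemma 2.** *A homomorphism $f\colon G\to H$ induces a linear map*
$$\kappa_f\colon V_G\to V_H,\qquad[T,\lambda]\mapsto[S,f_*\lambda],$$
*where $S$ is any maximal split torus containing $f(T)$. It satisfies $\kappa_f(gx)=f(g)\kappa_f(x)$, so it is strongly type-preserving. If $f$ is a closed embedding, then $\kappa_f$ is injective.*

*Proof.* By (F1), two choices of $S$ are conjugate by some $h\in H(k)$ centralising $f(T)$. A function whose weight is nontrivial on $f(T)$ vanishes at $h$, so $h\in P_{f_*\lambda}(k)$. Thus $[S,f_*\lambda]$ is independent of $S$. The resulting map on pairs is equivariant, so it descends to $V_G$ by (2.2). It is linear by construction.

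Suppose that $f$ is a closed embedding and $\kappa_f(x)=\kappa_f(y)$. Then $P_x=P_y$ by (2.2), so $x$ and $y$ share an apartment by Lemma 1(b). Since $f_*$ is injective, Lemma 1(a) gives $x=y$. ∎

### Admissible metrics

For a reductive $k$-group $R$, an *admissible metric* on $V_R$ is an $R(k)$-invariant metric that is given on each apartment $A_S$ by a scalar product on $Y_S\otimes\mathbb R$. These are the usual building metrics defined by Weyl-invariant scalar products.

For general $G$, an *admissible metric* is the restriction of such a metric to $V_G\subseteq V_R$, for some closed embedding of $G$ in a reductive group $R$.

Put $\|x\|=d(x,0)$. Both $d$ and $\|\cdot\|$ are $G(k)$-invariant. On each apartment, $\|\cdot\|$ is a Euclidean norm and $d(x,y)=\|x-y\|$.

## 3. Proof of Theorems A and B

Let $d$ come from an embedding $G\subseteq R$ with $R$ reductive. Fix an apartment $A$ of $V_G$. It is a linear subspace of an apartment $B=A_S$ of $V_R$.

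For $u\in V_R$, write $Q_u$ for the associated subgroup of $R$. By (2.2), $P_u=G\cap Q_u$ when $u\in V_G$. Let $\Phi$ be the finite set of linear forms $\chi_j$ on $B$ that appear in (2.1) for $R$ and $S$. Choose $c>0$ such that $|\chi(u)|\le c\|u\|$ for all $\chi\in\Phi$ and $u\in B$.

**Lemma 3.** *If $z\in A$, $y\in V_G$ and $P_y\not\subseteq P_z$, then some $\chi\in\Phi$ satisfies*
$$0<|\chi(z)|\le c\,d(y,z).$$

*Proof.* The hypothesis implies $Q_y\not\subseteq Q_z$. By Lemma 1(c), some apartment of $V_R$ contains $y$ and $z$. By Lemma 1(b), some $g\in Q_z(k)$ carries it to $B$. The point $y'=gy\in B$ then satisfies $d(y',z)=d(y,z)$ and $Q_{y'}\not\subseteq Q_z$. By (2.1), some $\chi\in\Phi$ has $\chi(z)<0\le\chi(y')$. Hence
$$0<|\chi(z)|\le\chi(y'-z)\le c\,d(y,z).\qquad∎$$

**Proof of Theorem B.** By $G(k)$-invariance, we may assume that the apartment $A$ in the statement is the one fixed above.

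A *flat* is a subspace of $A$ cut out by a subset of $\Phi$, possibly empty. For each flat $F$ and each $\chi\in\Phi$ not identically zero on $F$, choose $v_{F,\chi}\in F$ with $\chi(v_{F,\chi})=1$. There are finitely many of these vectors. Let $M>0$ bound their norms.

Start with $z=x$ and $F=A$. As long as $P_y\not\subseteq P_z$, take $\chi$ from Lemma 3 and make the replacement
$$(z,\ F)\ \longmapsto\ \bigl(z-\chi(z)\,v_{F,\chi},\ \ F\cap\ker\chi\bigr).$$
This is defined because $z\in F$ and $\chi(z)\ne0$. The new point lies in the new flat, whose dimension is smaller by one. The point moves a distance of at most $cM\,d(y,z)$, so its distance to $y$ is multiplied by at most $1+cM$.

The process therefore stops after at most $r=\dim A$ steps, at a point $z\in A$ with
$$P_y\subseteq P_z\qquad\text{and}\qquad d(y,z)\le(1+cM)^r\,d(x,y).$$
By Lemma 1(b), $z\in A'$. Since $d(x,z)\le d(x,y)+d(y,z)$, we may take $C=1+2(1+cM)^r$. ∎

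**Proof of Theorem A(1) and (2).** Let $\kappa\colon V_G\to V_H$ be linear and strongly type-preserving. Write $d'$ and $\|\cdot\|'$ for the metric and norm on $V_H$. Since $\kappa$ is linear on $A$, there is a constant $D$ such that
$$\|\kappa(u)\|'\le D\|u\|\tag{3.1}$$
for all $u\in A$. Both sides are $G(k)$-invariant functions of $u$, so (3.1) holds on all of $V_G$.

If $u$ and $v$ share an apartment, then (3.1) applied to $u-v$ gives $d'(\kappa u,\kappa v)\le D\,d(u,v)$. For arbitrary $x,y\in V_G$, take $z$ from Theorem B. Then
$$d'(\kappa x,\kappa y)\le d'(\kappa x,\kappa z)+d'(\kappa z,\kappa y)\le D\bigl(d(x,z)+d(z,y)\bigr)\le CD\,d(x,y).$$
Together with Lemma 2, this proves (1). For (2), apply (1) to the identity map in both directions. ∎

**Proof of Theorem A(3).** We first record a consequence of Lemma 3.

> (∗) For each $z\in V_G$ there is $\varepsilon>0$, depending only on the orbit of $z$, such that every apartment meeting the open ball of radius $\varepsilon$ about $z$ contains $z$.

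Indeed, by invariance we may assume $z\in A$. Choose $\varepsilon$ so that $c\varepsilon$ is less than every nonzero $|\chi(z)|$ with $\chi\in\Phi$. If $d(y,z)<\varepsilon$, then $P_y\subseteq P_z$ by Lemma 3, and Lemma 1(b) applies. This works for both choices of $\mathbb K$.

Now let $\mathbb K=\mathbb R$ and let $(x_n)$ be a Cauchy sequence. It suffices to find a convergent subsequence. Write $x_n=g_na_n$ with $g_n\in G(k)$ and $a_n\in A$. The norms $\|a_n\|=\|x_n\|$ are bounded, so after passing to a subsequence we have $a_n\to a\in A$.

Put $z_n=g_na$. Then $d(x_n,z_n)\to0$, so $(z_n)$ is a Cauchy sequence in a single orbit. By (∗), for large $N$ any apartment containing $z_N$ contains every $z_n$ with $n\ge N$. An apartment is a Euclidean space, so $(z_n)$ converges. Hence so does $(x_n)$. ∎

## 4. Proof of Theorem C

For part (1) we need one more standard fact.

- **(F4)** For a cocharacter $\lambda$ of $G$ there is a split unipotent subgroup $U\subseteq P_{-\lambda}$ such that multiplication $U\times P_\lambda\to G$ is an open immersion [CGP, Propositions 2.1.8 and 2.1.10]. As a $k$-variety, $U$ is an affine space [Sp, §14.2].

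**Proof of (1).** Let $\kappa\colon V_G\to V_H$ be linear. The proof of Theorem A(1) used the type-preserving hypothesis only to obtain (3.1) on all of $V_G$. If $k$ is finite, there are finitely many apartments, so (3.1) holds for some $D$. Assume now that $k$ is infinite.

For $g\in G(k)$, define a real-valued quadratic form on $A=A_T$ by
$$q_g(u)=\bigl(\|\kappa(gu)\|'\bigr)^2.$$
It suffices to prove that $q_g=q_1$ for all $g$.

Consider (2.1) for $G$ and $T$, and choose $\lambda\in Y_T$ on which no nonzero $\chi_j$ vanishes. Then $P_\mu=P_\lambda$ for $\mu$ near $\lambda$, and $P_\mu=P_{-\lambda}$ for $\mu$ near $-\lambda$. So each $p\in P_\lambda(k)\cup P_{-\lambda}(k)$ fixes a nonempty open subset of $A$ pointwise. The quadratic forms $q_{gp}$ and $q_g$ agree on that subset, and are therefore equal.

It remains to show that $P_\lambda(k)$ and $P_{-\lambda}(k)$ generate $G(k)$. This is the usual big-cell argument. Let $\Omega=UP_\lambda$ and $g\in G(k)$. As $G$ is geometrically irreducible, the open set $g^{-1}\Omega$ meets $\Omega$. It is stable under right multiplication by $P_\lambda$, so it meets $U$. A nonempty open subset of an affine space over an infinite field has a rational point. Hence some $u\in U(k)$ satisfies $gu\in\Omega(k)=U(k)P_\lambda(k)$, as required. ∎

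**Proof of (2).** Let $E$ be the image under $\kappa_f$ of one apartment of $V_G$. It is a linear subspace of an apartment $A'$ of $V_H$, and $\kappa_f(V_G)=f(G(k))\,E$.

Suppose that $h_ne_n\to y$, where $h_n\in f(G(k))$ and $e_n\in E$. By (∗) for $V_H$, the apartment $h_nA'$ contains $y$ for large $n$. Thus $h_n^{-1}y$ lies in $A'\cap H(k)y$, which is finite by Lemma 1(a). After passing to a subsequence, $h_n^{-1}y=e$ is constant, and
$$d'(e_n,e)=d'(h_ne_n,y)\to0.$$
The subspace $E$ is closed in $A'$, so $e\in E$. Hence $y=h_ne\in\kappa_f(V_G)$. ∎

**Remark.** Closedness in (2) cannot simply be checked one apartment at a time. For $\mathrm{SL}_2$ over an infinite field, the edifice is a union of rays indexed by $\mathbb P^1(k)$, and each apartment consists of two rays. Choose nonzero points $x_n$ on distinct rays with $\|x_n\|\to0$. The set $\{x_n\}$ meets each apartment in at most two points, but it is not closed. So the identification of the metric and quotient topologies in [BMR, Proposition 6.33] fails for this group. That statement is not used in either proof of Theorem A.
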